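\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand\CU{\mathcal U}
\newcommand\CV{\mathcal V}
\newcommand\CM{\mathcal M}
\newcommand\CP{\mathcal P}
\newcommand\CX{\mathcal X}
\newcommand\Ops{\mathcal D}
\newcommand\fz{\mathfrak z}
\newcommand\fb{\mathfrak b}
\newcommand\fc{\mathfrak c}
\newcommand\fd{\mathfrak d}
\newcommand\fm{\mathfrak m}
\newcommand\fp{\mathfrak p}
\newcommand\be{\mathbf e}
\newcommand\ad{\operatorname{ad}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}

\begin{document}

\title[Specht's problem, T-spaces and Hopf actions]
{Specht's problem over Noetherian rings for T-spaces and for
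affine algebras with a Hopf action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belov-Kanel, Rowen and Vishne gave a full proof of Belov's theorem that
the T-ideals of a finitely generated free algebra over a commutative
Noetherian ring $C$ satisfy the ascending chain condition. We prove the
chain condition for the larger class of T-spaces closed under left
multiplication by $N$-th powers, for any fixed $N$. In the presence of a
polynomial identity, we also prove it for algebras with an action of a
separable Hopf algebra $H$, with or without an involution. Conversely,
every finite dimensional non-semisimple Hopf algebra of characteristic
$p$ admits an infinite ascending chain of PI-proper T-ideals in two
indeterminates. So over $\mathbb Z$, or over a field of characteristic
$p$, the affine Specht problem for $H$-module PI-algebras has a positive
solution exactly when $H$ is separable. The main step is to show that a
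top finite difference of any polynomial absorbs a ring of norms, obtained
by rescaling the superdiagonal of a generic triangular matrix.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Algebras in this paper are associative, with 1, over a commutative
Noetherian ring $C$. A \textbf{T-space} of the free algebra
$C\{x_1,\dots,x_d\}$ is a $C$-submodule closed under substituting
polynomials without constant term for the $x_i$. Given $N\ge1$, we call a
T-space $L$ a \textbf{T$_N$-space} if $a^NL\subseteq L$ for every
polynomial $a$. Every T-ideal, whether of algebras with 1 or without, is
a T$_N$-space for each $N$. There are many others. For instance, over a
field $k$ of characteristic $p$, the preimage in $k\{x,y\}$ of
$k[x^p,y^p]$ is a T$_p$-space.

Kemer solved Specht's problem in characteristic 0 \cite{K1}, and for
affine algebras over infinite fields \cite{K2}. Belov \cite{B2} obtained
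the ACC (ascending chain condition) on the T-ideals of
$C\{x_1,\dots,x_d\}$ for every Noetherian $C$, and a full proof is given
by Belov-Kanel, Rowen and Vishne in \cite{BRV2}. With infinitely many
indeterminates the ACC fails in characteristic $p$ \cite{B1,G}. Our aim
is to strengthen the theorem of \cite{BRV2} as follows. Here $H$ is a
Hopf algebra which is finitely generated and projective as a $C$-module,
and \textbf{PI-proper} means containing an ideal whose factor algebra is
PI.

\begin{itemize}
\item (Theorem~\ref{all}.) For every $C$, $d$ and $N$, the T$_N$-spaces
of $C\{x_1,\dots,x_d\}$ satisfy the ACC.
\item (Theorem~\ref{main}.) If $H$ is separable, then the PI-proper
T$_N$-spaces of the free $H$-module algebra on $d$ generators satisfy the
ACC. The same holds in the presence of a compatible involution.
\item (Theorem~\ref{counter}.) If $H$ is a non-semisimple Hopf algebra
over a field of characteristic $p$, then the ACC fails for PI-proper
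T-ideals, already when $d=2$.
\end{itemize}

The first statement contains the theorem of \cite{BRV2}, which we do not
use. Over a field of characteristic 0 it is known, since Shchigolev
\cite{Sh2} proved that all T-spaces are then finitely based. In
characteristic $p$ he found a T-space in two indeterminates which is not
\cite{Sh1}, so some multiplicative hypothesis is needed. In fact one
cannot even let $N$ vary along the chain (Remark~\ref{sharp}).

For PI-algebras with extra structure over a field of characteristic 0,
the ACC on T-ideals is due to Aljadeff and Kanel-Belov \cite{AB} for
gradings by finite groups, to Sviridova \cite{Sv} for involutions, and to
Karasik \cite{Ka} for semisimple Hopf algebras. In characteristic $p$,
Bahturin, Martinez Correa and Diniz \cite{BMD} proved that the graded
identities of a finite algebra are finitely based; their theorem allows
infinitely many indeterminates and does not follow from ours. The appendix
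of \cite{BRV3} adapts the method of hiking to involutory and various
graded situations, and we claim no priority for those special cases. To
our knowledge, the three statements are new apart from the cases just
listed. The last two together decide the affine Specht problem for all
$H$ whenever the residue fields of the maximal ideals of $C$ have
positive characteristic (Corollary~\ref{iff}). We do not settle the case
of non-semisimple $H$ in characteristic 0.

Let us compare the proof with its predecessors. The plan is that of
\cite{K2,B2,BRV2}: inside a given T-ideal one finds a part which absorbs
multiplication by a commutative affine algebra, factors it out, and
applies induction. The use of Zariski closures over finite fields comes
from \cite{BRV1}. Taking commutators with central polynomials, and
inducting on a degree vector, come from the hiking procedure of
\cite{BRV2}. The Artin--Rees lemma is used in this subject by Grishin and
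Belov, cf.~\cite{B2}.

The difference lies in what is absorbed. We place our polynomials in the
corner of a generic triangular algebra. Multiplying the superdiagonal
entries by scalars $1+g_j$ multiplies the corner by the ``norm''
$\prod(1+g_j)$, and the corner is a finite module over these norms
together with the scalars at a single vertex (\S\ref{tri}). Such a
rescaling is not a substitution, but up to conjugation it lies in the
Zariski closure of the substitutions, and on a suitable multi-additive
consequence of a polynomial it is achieved by actual substitutions
(\S\ref{abs}). This requires no analysis of gluing, and treats finite and
infinite base rings alike. The chain conditions are deduced in
\S\ref{sol} and \S\ref{improper}, and the counterexample is in
\S\ref{neg}.

\section{Preliminary material}

\subsection{Free algebras and substitutions}

We treat two settings at once. In the \textbf{plain} setting, an
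\textbf{$H$-algebra} is a left $H$-module algebra. In the
\textbf{involutory} setting, $H$ is given a map $h\mapsto\bar h$ of order
at most 2, which is an algebra automorphism and a coalgebra
anti-automorphism, and an $H$-algebra also has a $C$-linear involution
with $(ha)^*=\bar h a^*$. The \textbf{operators} are the elements of $H$,
together with $*$ if it is present. The words \textbf{equivariant} and
\textbf{invariant} refer to all the operators.

Let $V=\bigoplus_{i=1}^dHx_i$, with extra summands $Hx_i^*$ in the
involutory setting. The free $H$-algebra $F$ is the tensor algebra of
$V$, and $F_+$ is its part of positive degree. Let $\CU\cong F_+^d$ be
the $C$-module of equivariant maps $V\to F_+$. Each $u\in\CU$ extends to
an equivariant endomorphism $\varphi_u$ of $F$, called a
\textbf{substitution}. For any substitution $\varphi$, the map
$u\mapsto\varphi u$ is linear on $\CU$, and
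$\varphi\varphi_u=\varphi_{\varphi u}$.

\begin{defn}
Fix $N\ge1$. Let $\Ops$ be the $C$-algebra of linear maps on $F$
generated by the substitutions and the left multiplications by $a^N$,
$a\in F$. A \textbf{T$_N$-space} is a $\Ops$-submodule of $F$. A
\textbf{T-ideal} is an invariant ideal closed under substitutions. An
algebra is \textbf{PI} if it satisfies an ordinary multilinear identity
having some coefficient 1.
\end{defn}

Until \S\ref{neg} we assume that $H$ is a separable $C$-algebra. The
counit $\epsilon$ then splits as a map of $H$-modules, so there is
$\Lambda\in H$ with $h\Lambda=\epsilon(h)\Lambda$ and
$\epsilon(\Lambda)=1$.

\begin{exmpl}
One may take $H=C$; or $H=C^G$ for any finite group $G$, which gives
$G$-graded algebras; or $H=CG$ when $|G|$ is invertible in $C$; or any
semisimple Hopf algebra over a field.
\end{exmpl}

\begin{rem}\label{Z}
Let $Z$ be the set of $a\in F$ with $ha=\epsilon(h)a$ for all $h\in H$,
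and with $a^*=a$ in the involutory setting. Write $\mu_a(b)=aba$. Then
$Z$ is a $C$-module containing 1, closed under powers and under $\mu_a$
for $a\in Z$. Each such $\mu_a$ is equivariant, and so acts on $\CU$. By
linearization, so do $u\mapsto aub+bua$ for $a,b\in Z$, and
$(\ad a)^2\colon u\mapsto a^2u+ua^2-2aua$.
\end{rem}

\subsection{Results quoted from the literature}

Besides standard commutative algebra we use the following. A general
reference for PI-theory is \cite{KR}.

\begin{enumerate}
\item[(Q1)] (Shirshov.) An affine PI-algebra over a commutative ring is a
finite module if the words in its generators are integral.
\item[(Q2)] (Razmyslov--Kemer--Braun \cite{Br}.) The nilradical of an
affine PI-algebra over a Noetherian ring is nilpotent. By classical
structure theory, the factor algebra embeds in a product of matrix
algebras of bounded size over fields. Over an algebraically closed field,
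the nilradical is the intersection of the maximal ideals, and these have
bounded codimension.
\item[(Q3)] If $\CM$ is an affine $C$-algebra of $m\times m$ matrices
over a commutative $C$-algebra, then the characteristic coefficients of
the elements of $\CM$ generate an affine $C$-algebra. (By \cite{Am} it is
enough to take words. For generic matrices over $\mathbb Z$ one then gets
the ring of invariants \cite{Do}, which is finitely generated \cite{Se}.)
\item[(Q4)] For each $e$ there is a multilinear polynomial $c_e$ over
$\mathbb Z$, alternating in $e^2$ of its indeterminates, which over every
field is central and nonvanishing on $e\times e$ matrices, and vanishes
on smaller matrices.
\item[(Q5)] (Skryabin \cite{Sk}.) Over a field, a finite dimensional
$H$-module algebra without nonzero nilpotent $H$-stable ideals is a
direct product of $H$-simple algebras.
\end{enumerate}

\subsection{Products of ideals}

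The next lemma is a form of Lewin's theorem \cite{L}. On a tensor algebra
$F$ of $V$, let $\partial\colon F\to F\otimes V\otimes F$ be the
derivation with $\partial v=1\otimes v\otimes1$. For ideals $I,J$, let
$\partial_{I,J}$ be the induced map to $F/I\otimes V\otimes F/J$.

\begin{lem}\label{lewin}
Suppose the base ring is $\mathbb Z$ or a field, $V$ is free, and $F/I$
and $F/J$ are torsionfree. Then
$IJ=\{f\in I\cap J:\partial_{I,J}f=0\}$, so $F/IJ$ is torsionfree. Over a
field, the condition $f\in J$ is redundant when $I\ne F$.
\end{lem}
\begin{proof}
One inclusion is clear. The map
$a\otimes v\otimes b\mapsto av\otimes b-a\otimes vb$ sends $\partial f$
to $f\otimes1-1\otimes f$. So $\partial_{I,J}f=0$ gives
$f\otimes1-1\otimes f=\omega+\omega'$, where $\omega\in I\otimes F$ and
$\omega'\in F\otimes J$ are killed by multiplication $F\otimes F\to F$.
If $f\in I$, then $1\otimes f=0$ in $F/I\otimes F/J$, which proves the
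last assertion. If $f\in I\cap J$, then by flatness
\[f\otimes1-\omega=1\otimes f+\omega'\in(I\otimes F)\cap(F\otimes J)
=I\otimes J,\]
and multiplying out gives $f\in IJ$.
\end{proof}

When $C$ is a domain, the \textbf{saturation} of a submodule $L$ consists
of the elements $f$ with $cf\in L$ for some $0\ne c\in C$.

\begin{lem}\label{sat}
Suppose $C$ is a domain and $F/\Gamma$ is PI. Then $\Gamma$ contains a
saturated ideal $P$ with $F/P$ PI.
\end{lem}
\begin{proof}
Let $C_0$ be the prime ring of $C$. As $V$ is projective, $F$ is a
retract of $F'=C\otimes_{C_0}F_0$ for an ordinary free affine
$C_0$-algebra $F_0$. Let $I\subset F_0$ be the ideal of identities of
generic $m\times m$ matrices over $C_0$. By (Q2), for large $m$ and $r$
the retraction sends $CI^r$ into $\Gamma$. By Lemma~\ref{lewin},
$F_0/I^r$ is torsionfree, hence flat, over $C_0$. So the PI-algebra
$F'/CI^r$ is flat over $C$, and we take $P=F\cap CI^r$.
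\end{proof}

\subsection{Zariski closures}

All closures are taken in the Zariski topology of finite dimensional
spaces over an algebraically closed field $\Omega$. We constantly use the
fact that a polynomial map sending $X\times X'$ into $X''$ does the same
for their closures.

An element $a$ of a finite dimensional algebra has a \textbf{Fitting
idempotent} $\varepsilon\in\Omega[a]$, for which $(1-\varepsilon)a$ is
nilpotent and $\varepsilon a$ is invertible in $\varepsilon\Omega[a]$.
The inverse of $\varepsilon a$ there is the \textbf{Fitting inverse} of
$a$. The following is well known.

\begin{lem}\label{fit}
The Fitting idempotent and the Fitting inverse of $a$ lie in the closure
of $\{a^i:i\ge1\}$.
\end{lem}
\begin{proof}
For large $m$, let $X_m$ be the closure of $\{a^i:i\ge m\}$ in the unit
group of $\varepsilon\Omega[a]$. These sets decrease, so eventually
$aX_m=X_{m+1}=X_m$. Then $X_m$ contains every integer power of
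$\varepsilon a$.
\end{proof}

\section{Generic triangular algebras}\label{tri}

In this section and the next, $C$ is an integral domain with field of
fractions $K$. Tensor products are taken over $C$, and modulo their
$C$-torsion.

\subsection{The diagonal blocks}

For $e\ge1$, let $\CX_e$ be the set of all pairs $\xi$ consisting of an
$H$-algebra structure $B_\xi$ on $\bar K^e$, over $\bar K$, and an
equivariant homomorphism $F\to B_\xi$. Let $Q_e$ be the intersection of
the kernels, and put $Q_0=F$. For $e\ge1$, $Q_e$ is a proper saturated
T-ideal. Passing from $B_\xi$ to $B_\xi\times\bar K$ shows that
$Q_{e+1}\subseteq Q_e$.

\begin{prop}\label{block}
For each $e\ge1$ there are a torsionfree algebra $A_e\supseteq F/Q_e$, a
central affine subalgebra $T_e$ over which $A_e$ is a finite module, and
an ideal $\fz_e$ of $T_e$, such that:
\begin{enumerate}
\item the action of the substitutions on $F/Q_e$ extends to $A_e$, and
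preserves $T_e$ and $\fz_e$;
\item every $z\in\fz_e$ is the image of some $\hat z\in Z\cap Q_{e-1}$;
\item some power of $Q_{e-1}$ maps into $K\fz_eA_e$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\CM\subseteq\prod_\xi\End(B_\xi)$ be the affine $C$-algebra
generated by the operators and by the left and right multiplications by
$V$. Let $T'\subseteq\bar K^{\CX_e}$ be generated by the characteristic
coefficients of left multiplication by the elements of $\CM$ on the
spaces $\End(B_\xi)$. By (Q3) and (Q1), $T'$ is affine and $T'\CM$ is
finite over $T'$.

Let $\fz'\subseteq\bar K^{\CX_e}$ be the $C$-span of the values of $c_e$
on $\CM$. Multiplying the $e^2$ alternating arguments on the left by
$t-m$, where $m\in\CM$ and $t$ is an indeterminate, multiplies a value of
$c_e$ by the corresponding characteristic polynomial. Hence
$T'\fz'\subseteq\fz'$, and $\fz'\fz'\subseteq\fz'$ by multilinearity. So
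$T''=T'+\fz'$ is an algebra, finite over $T'$, with ideal $\fz'$. Let
$A_e=T'\CM\cdot1\subseteq\prod B_\xi$; this is the algebra generated by
$F/Q_e$ and $T''$. Let $T_e$ and $\fz_e$ be the $C$-spans of the squares
of the elements of $T''$ and of $\fz'$, respectively. Then $T''$ is
finite over $T_e$, which is affine by the Artin--Tate lemma.

(1) Substitutions act on $\CX_e$ by composition, without changing the
algebra $B_\xi$. The resulting action on the products preserves all of
the above.

(2) Let $z\in\fz'$. Applying the expression for $z$ to $1\in F$, and then
applying $\Lambda$, gives a preimage $a$ of $z$ with
$ha=\epsilon(h)a$. By (Q4), $a\in Q_{e-1}$. Thus $z^2$ has the preimage
$a^2$, or $aa^*$ in the involutory setting, in $Z\cap Q_{e-1}$.

(3) A power of $\fz'$ lies in $\fz_eT''$. So by (Q2) it suffices to show
that $Q_{e-1}$ maps into each maximal ideal $\mathfrak M$ of
$\bar K\otimes(A_e/\fz'A_e)$. Let $B$ be the quotient by the largest
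invariant ideal inside $\mathfrak M$. It is finite dimensional. It has no
nonzero nilpotent $H$-stable ideal, since such an ideal would generate a
nilpotent invariant ideal. By (Q5), every invariant ideal of $B$ has an
invariant complement; one of the two lies in $\mathfrak M$, and so is 0.
Thus $B$ is a simple module over $\bar K\otimes T''\CM$. By the theorems
of Schur and Burnside, $T''$ acts by scalars and $\CM$ spans $\End(B)$.
Since $\fz'$ acts as 0, $c_e$ is an identity of $\End(B)$. Hence
$\dim B<e$, and $Q_{e-1}$ vanishes in $B$.
\end{proof}

\subsection{Degree vectors and corners}

\begin{defn}
A \textbf{degree vector} is a sequence $\be=(e_0,\dots,e_\ell)$ of
positive integers. We write $P_\be$ for the saturation of
$Q_{e_0}\cdots Q_{e_\ell}$, and put $P_\emptyset=F$.
\end{defn}

Fix a nonempty $\be$, with largest entry $n$. Let $D$ be the intersection
of the ideals $P_{\be'}$, where $\be'$ is obtained by deleting one entry
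of $\be$. Put $T=T_{e_0}\otimes\dots\otimes T_{e_\ell}$, and let $\fz$ be
the ideal of $T$ spanned by $\fz_{e_0}\otimes\dots\otimes\fz_{e_\ell}$.
For $i\le j$ put
\[U_{ij}=(A_{e_i}\otimes V\otimes A_{e_{i+1}}\otimes\dots\otimes V
\otimes A_{e_j})\otimes\bigotimes_{l\notin[i,j]}T_{e_l}.\]
Under concatenation, $U=\bigoplus U_{ij}$ is an upper triangular matrix
algebra, finite over the central subalgebra $T$. We call the position
$(j,j)$ the \textbf{vertex} $j$, the position $(j-1,j)$ the \textbf{edge}
$j$, and $W=U_{0\ell}$ the \textbf{corner}.

Define a homomorphism $\rho\colon F\to U$ by letting $\rho(v)$, for
$v\in V$, have the image of $v$ at each vertex, $1\otimes v\otimes1$ at
each edge, and 0 elsewhere. A substitution $\varphi$ acts on each
$U_{ij}$: it acts on the factors $A_e$ and $T_e$ by
Proposition~\ref{block}, and sends $1\otimes v\otimes1$ at the edge $j$
to $\rho(\varphi v)_{j-1,j}$. By the Leibniz rule, $\rho(\varphi f)$ and
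$\varphi\rho(f)$ agree at all vertices and edges, for every $f\in F$. In
particular this is an action of the monoid of substitutions.

\begin{lem}\label{corner}
\begin{enumerate}
\item Let $x$ be a homomorphism from $F$ to a torsionfree upper
triangular matrix algebra with vertices $0,\dots,\ell$, which kills
$Q_{e_j}$ at the vertex $j$. For $f\in D$, the matrix $x(f)$ lies in the
corner, and is the sum of those terms of its expansion which pass through
all $\ell$ edges.
\item The map $\rho\colon D\to W$ commutes with substitutions, and its
kernel is $P_\be$.
\item Let $\be^{(j)}$ be obtained from $\be$ by replacing $e_j$ by $r$
copies of $e_j-1$, or deleting it if $e_j=1$. Put
$D'=D\cap\bigcap_jP_{\be^{(j)}}$. Given $m$, we have
$\rho(D')\subseteq K\fz^mW$ for large $r$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Group the terms of $x(f)$ by the vertices $i_0<\dots<i_t$ that they
visit. Each group is the corner of the value of $f$ in a triangular
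algebra on these vertices only. There the product
$Q_{e_{i_0}}\cdots Q_{e_{i_t}}$ vanishes, and so does $f$ if some vertex
is omitted.

(2) The first assertion follows from (1), applied to $\rho$ and
$\rho\varphi$. For the second, we work over $K$ and show by induction on
$\ell$ that the top row of $\rho(f)$, for $f\in KF$, vanishes exactly
when $f\in KQ_{e_0}\cdots Q_{e_\ell}$. The case $\ell=0$ is clear. Put
$I=KQ_{e_0}$ and $J=KQ_{e_1}\cdots Q_{e_\ell}$. By induction $KF/J$
embeds in row 1. So the top row of $\rho(f)$, apart from its vertex, is
the image of $\partial_{I,J}f$ under an injective map. Now apply
Lemma~\ref{lewin}.

(3) Let $a\in Q_{e_0}\cdots Q_{e_{j-1}}$ and
$b\in Q_{e_{j+1}}\cdots Q_{e_\ell}$. The top row of $\rho(a)$ vanishes to
the left of column $j$, and the last column of $\rho(b)$ vanishes below
row $j$. Hence
$\rho(aqb)_{0\ell}=\rho(a)_{0j}\rho(q)_{jj}\rho(b)_{j\ell}$. Let
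$\fz^{(j)}$ be the ideal of $T$ generated by $\fz_{e_j}$ in the $j$-th
factor. By Proposition~\ref{block}(3), given $m'$ we have
$\rho(D')\subseteq\bigcap_j(\fz^{(j)})^{m'}KW$ for large $r$. By repeated
use of the Artin--Rees lemma, this intersection lies in $\fz^mKW$ for
large $m'$.
\end{proof}

\subsection{The ring of norms}

Put $S=T_1\times\dots\times T_n$. For $s\in S$, let $s_j\in T$ be the
$e_j$-th component of $s$, placed in the $j$-th factor of $T$. Let $\CP$
be the $C$-span of the elements $s\otimes s$, a subalgebra of
$S\otimes S$. Put $\delta(s)=s\otimes1-1\otimes s$, and let $\fd$ be the
ideal of $\CP$ generated by the elements $\delta(s)^2$. Each edge $j$
gives a homomorphism $g\mapsto g_j$ from $\CP$ to $T$, by
$(s\otimes s')_j=s_{j-1}s'_j$.

\begin{defn}
The \textbf{norm} of $g\in\fd$ is $\nu(g)=\prod_{j=1}^\ell(1+g_j)$. Let
$R$ be the $C$-subalgebra of $T$ generated by the norms and by the
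elements $s_0^N$, $s\in S$. Put $\fb=\fz\cap R$.
\end{defn}

Substitutions preserve $R$ and $\fb$, since
$\varphi\nu(g)=\nu(\varphi g)$.

\begin{lem}\label{finite}
$R$ is affine, and $T$ is a finite $R$-module.
\end{lem}
\begin{proof}
By the Artin--Tate lemma it is enough to show that $T$ is integral over
$R$. So we map $T$ to a field, take a valuation ring $O$ containing the
image of $R$, and show that $O$ contains the image of each $s_j$. As
$s_0^N\in O$, it suffices to treat the images $a_j$ of
$(s_{j-1}-s_j)^2$.

Define $f_1=1+t$ and $f_{i+1}=1+tf_1\cdots f_i$. These polynomials are
monic and pairwise comaximal in $\mathbb Z[t]$. Since
$f_i(\delta(s)^2)\in1+\fd$, we have $\prod_jf_i(a_j)\in O$. Suppose some
$a_j\notin O$. Then $f_i(a_j)\notin O$ for all $i$, so for each $i$ there
is an index $j(i)\ne j$ with $a_{j(i)}\in O$ and $f_i(a_{j(i)})$ a
nonunit. The indices $j(1),\dots,j(\ell)$ cannot be distinct, contrary to
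comaximality.
\end{proof}

\begin{lem}\label{bdry}
Some power of $\fz$ lies in $\fb T$.
\end{lem}
\begin{proof}
Otherwise there is a homomorphism $\pi'$ from $T$ to an algebraically
closed field which kills $\fb$ but not $\fz$. Since $T/\fz$ is integral
over $R/\fb$, there is another, $\pi''$, which kills $\fz$ and agrees
with $\pi'$ on $R$. For $g\in\CP$, let $\chi'(g)$ be the product of the
$\pi'(g_j)$ over the edges $j$ with $\pi'(\fd_j)\ne0$. Define $\chi''$
likewise. Then $\chi'=\chi''$ on $1+\fd$.

By prime avoidance, some $c\in\fd$ has $\chi'(c)\chi''(c)\ne0$. For
$g\in\CP$, the functions $\chi'$ and $\chi''$ agree at $1+c^i(g-1)$ for
all $i\ge1$. Applying Lemma~\ref{fit} to the tuple of values of $c$ at
the edges involved gives $\chi'(g)=\chi''(g)$.

Now choose $z\in\fz_1\times\dots\times\fz_n$ with all $\pi'(z_j)\ne0$.
Then $\chi'(z\otimes z)\ne0$. Also $\pi''(z_0)\ne0$, since $z_0^N\in R$,
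whereas $\prod_j\pi''(z_j)=0$. At the first $j$ with $\pi''(z_j)=0$, the
value of $\delta(z)^2$ at the edge $j$ is nonzero. Hence
$\chi''(z\otimes z)=0$, a contradiction.
\end{proof}

\section{Norm-absorbing polynomials}\label{abs}

\begin{defn}
A $C$-submodule of $W$ is \textbf{stable} if it is closed under
substitutions and under multiplication by $z_0^N$ for $z\in\fz_{e_0}$. It
is \textbf{absorbing} if it is moreover an $R$-module. We write
$\langle w\rangle$ for the stable submodule generated by $w$.
\end{defn}

The image of a T$_N$-space contained in $D$ is stable, because
$\rho(\hat z^Nf)=z_0^N\rho(f)$. This section is devoted to the following
theorem.

\begin{thm}[Norm Absorption Theorem]\label{absorb}
Let $M_0\subset M$ be absorbing submodules of $W$. Let
$\pi\colon R\to\Omega$ be a homomorphism to an algebraically closed
field, injective on $C$, with $\pi(\fb)\ne0$. Let
$\lambda\colon M\to\Omega$ be $R$-linear with respect to $\pi$, and
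suppose that
\begin{equation}\label{sep}
M_0=\{w\in M:\lambda(\varphi w)=0\text{ for every substitution }\varphi\}.
\end{equation}
If $f\in D$ and $w=\rho(f)\in M\setminus M_0$, then
$\langle w\rangle+M_0$ contains an absorbing submodule strictly larger
than $M_0$.
\end{thm}

\subsection{Passage to a finite dimensional algebra}

Let $\fm$ be the kernel of $\Omega\otimes R\to\Omega$. By the Artin--Rees
lemma, for some $r$ the intersection of $\Omega\otimes M$ with
$\fm^r(\Omega\otimes W)$ lies in $\fm(\Omega\otimes M)$. So $\lambda$ is
induced by a linear form, again called $\lambda$, on the corner of the
finite dimensional triangular algebra
\[B=(\Omega\otimes U)/\fm^r(\Omega\otimes U).\]
Let $\bar B$ be the quotient of $B$ which retains only the vertices and
edges, and put $\CV=\Hom_C(V,\bar B)$. Linear maps on $\bar B$ act on
$\CV$ by composition. Each $u\in\CU$ gives an element $\bar u\in\CV$,
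induced by $\rho u$. We write $\bar Z$ for the closure of the image of
$Z$ in $\bar B$, and similarly for subsets of $Z$.

For $x\in\CV$, extend $x$ by zeros to a map $V\to B$, evaluate $f$, and
apply $\lambda$ to the corner. This defines a polynomial function $\psi$
on $\CV$. By Lemma~\ref{corner},
\begin{equation}\label{psi}
\psi(\bar u)=\lambda(\varphi_uw)\qquad(u\in\CU).
\end{equation}

The \textbf{level} of the vertex $j$ is $e_j$, and the level of an edge
is the larger of the levels of its ends. Since $\pi(\fb)\ne0$, none of
the finitely many extensions of $\pi$ to $T$ kills $\fz$. By prime
avoidance we can fix $\zeta_e\in\fz_e$ whose image at each vertex of
level $e$ is an invertible scalar of $B$. Let $Z_e$ be the set of
elements of $Z\cap Q_{e-1}$ whose image in $A_e$ lies in $T_e$. It is
closed under powers and under $(a,b)\mapsto aba$.

\begin{lem}\label{special}
The following elements exist in $\bar B$.
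\begin{enumerate}
\item $\varepsilon_e\in\bar Z_e$, equal to 1 at the vertices of level $e$
and to 0 at those of lower level.
\item $\eta_e\in\overline{Z\cap Q_e}$, for $0\le e\le n$, equal to 1 at
the vertices of level $>e$ and to 0 at the others.
\item An idempotent $\iota_e\in\bar Z$, equal to 1 at the vertices of
level $e$ and to 0 at the others.
\item For $s\in S$, an element $\tilde s\in\bar Z$ equal to $s_j$ at each
vertex $j$, and elements $b_e\in\bar Z_e$ which agree with $\tilde s$ at
the vertices of level $e$ and at the edges joining two of them.
\end{enumerate}
\end{lem}
\begin{proof}
We use Lemma~\ref{fit}. Let $\varepsilon_e$ and $y_e$ be the Fitting
idempotent and Fitting inverse of the image of $\hat\zeta_e$. Put
$\eta_e=1-\mu_{1-\varepsilon_n}\cdots\mu_{1-\varepsilon_{e+1}}(1)$, and
let $\iota_e$ be the Fitting idempotent of $\eta_{e-1}-\eta_e$. Finally
put $b_e=y_e\,\widehat{s\zeta_e^2}\,y_e$ and
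$\tilde s=\sum_e\iota_eb_e\iota_e$. On the $2\times2$ block of an edge
with both ends of level $e$, the idempotent $\iota_e$ is the identity and
the other $\iota_l$ are zero, which gives the last assertion.
\end{proof}

\subsection{Rescaling the edges}

For each $g\in\fd$, choose an expression
$g=\sum_ic_i(a_i\otimes a_i)\delta(t_i)^2$ with $c_i\in C$ and
$a_i,t_i\in S$. Define a linear map on $\CV$ by
\[\sigma_g=1+\sum_ic_i\,\mu_{\tilde a_i}(\ad\tilde t_i)^2.\]

\begin{lem}\label{scale}
$\sigma_gx$ has the same vertex entries as $x$, and
\begin{equation}\label{edge}
(\sigma_gx)_{j-1,j}=(1+g_j)x_{j-1,j}+y_{j-1,j}x_{jj}-x_{j-1,j-1}y_{j-1,j}
\end{equation}
for a matrix $y$ supported on the edges and independent of $x$.
Furthermore, $\psi(\sigma_g\bar u)=\pi(\nu(g))\psi(\bar u)$ for all
$u\in\CU$.
\end{lem}
\begin{proof}
For $s\in S$, the commutator $[\tilde s,x]$ vanishes at the vertices, and
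its entry at the edge $j$ is
\[(s_{j-1}-s_j)x_{j-1,j}+\tilde s_{j-1,j}x_{jj}
-x_{j-1,j-1}\tilde s_{j-1,j}.\]
Applying $\ad\tilde s$ again, or $\mu_{\tilde a}$, just multiplies this
entry by the central scalar $s_{j-1}-s_j$, or $a_{j-1}a_j$. This gives
\eqref{edge}.

Let $x'\colon F\to B$ be the homomorphism obtained from $\bar u$ by
multiplying each edge $j$ by $1+g_j$ and extending by zeros. By
Lemma~\ref{corner}(1), $x'(f)$ is the image of $\nu(g)\varphi_uw$. It
lies in the corner, and so is unchanged under conjugation by $1+y$. But
by \eqref{edge}, $(1+y)x'(1+y)^{-1}$ has the same vertices and edges as
$\sigma_g\bar u$. So Lemma~\ref{corner}(1) shows that $f$ has this same
value at $\sigma_g\bar u$.
\end{proof}

\subsection{Sorting substitutions by type}

A vertex of level $e$ has \textbf{type} $(e,0)$. An edge whose ends have
levels $e\ge e'$, in either order, has type $(e,e')$. We order the pairs
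$(e,e')$, for $1\le e\le n$ and $0\le e'\le e$, lexicographically, adjoin
$(n+1,0)$ at the end, and write $\tau^+$ for the successor of $\tau$.

An edge has larger type than either of its ends. So the matrices
vanishing at all vertices and edges of type $<\tau$ form an ideal. For
$x$ in this ideal and an edge $j$ of type $\tau$, we have
\begin{equation}\label{lead}
(axb)_{j-1,j}=a_{j-1,j-1}\,x_{j-1,j}\,b_{jj}.
\end{equation}

Let $\CU_\tau$ be the set of $u\in\CU$ such that $\rho u$ vanishes, in
$U$, at all vertices and edges of type $<\tau$. It is a $C$-module,
closed under substitutions and under $\mu_a$ for $a\in Z$. Let $Y_\tau$
be the closure of its image in $\CV$. This is a $C$-module closed under
$\mu_a$ and $(\ad a)^2$ for $a\in\bar Z$, and hence under every
$\sigma_g$. The closure of the image of $\CU$ is $Y=Y_{(1,0)}$, and
$Y_{(n+1,0)}=0$.

\begin{lem}\label{types}
\begin{enumerate}
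\item If $x\in Y$ vanishes at all vertices and edges of level $\le e$,
then $x\in Y_{(e+1,0)}$.
\item If $\tau=(e,e')$ with $e'\ge1$, and $x\in Y_\tau$ vanishes at the
edges of type $\tau$, then $x\in Y_{\tau^+}$.
\item If $\tau=(e,0)$ and $x\in Y_\tau$, then
$\sigma_gx-x\in Y_{\tau^+}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $a\in Z\cap Q_e$, the matrix $\rho(a^2)$ vanishes at all vertices
and edges of level $\le e$. So $1-\mu_{1-a^2}$ sends $\CU$ into
$\CU_{(e+1,0)}$. Passing to closures, $x-\kappa x\kappa\in Y_{(e+1,0)}$
for $\kappa=1-\eta_e^2$. At each vertex either $\kappa$ or $x$ vanishes,
and at each edge either $x$ vanishes or $\kappa$ vanishes at one end.
Hence $\kappa x\kappa=0$.

(2) By \eqref{lead}, $\mu_a$ sends $\CU_\tau$ into $\CU_{\tau^+}$ for
$a\in Z\cap Q_{e'}$. So $\eta_{e'}x\eta_{e'}\in Y_{\tau^+}$. This element
agrees with $x$ at all vertices and edges of level $\le e$. Indeed, both
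vanish in types $\le\tau$, and at each remaining edge $\eta_{e'}$ is 1
and $x$ is 0 at both ends. Now apply (1) to the difference.

(3) It suffices to show that $x'=(\ad\tilde s)^2x$ lies in $Y_{\tau^+}$.
For $a\in Z_e$, the map $(\ad a)^2$ sends $\CU_\tau$ into
$\CU_{\tau^+}$, since $a$ is central at the vertices of level $e$. Hence
\[x''=(\ad\varepsilon_e)^2x'+\mu_{\iota_e}(\ad b_e)^2x\in Y_{\tau^+}.\]
Both $x'$ and $x''$ vanish in types $\le\tau$. At an edge of type
$(e,e')$ with $e'<e$, the first summand equals $x'$ and the second is 0.
At an edge of type $(e,e)$, the first is 0 and the second equals $x'$, by
Lemma~\ref{special}(4). Apply (1) to $x'-x''$.
\end{proof}

\subsection{Proof of the Norm Absorption Theorem}

\emph{Step 1. The top difference.} The map $u\mapsto\varphi_uw$ from
$\CU$ to $M/M_0$ is nonzero, and its finite differences of order
$>\deg f$ vanish. Let $t\ge0$ be the largest order of a difference which
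is not identically zero. That difference is independent of the base
point, so
\[\Delta(u_1,\dots,u_t)=\sum_{I\subseteq\{1,\dots,t\}}(-1)^{t-|I|}
\varphi_{\sum_{i\in I}u_i}\,w\]
is a nonzero multi-additive map $\CU^t\to(\langle w\rangle+M_0)/M_0$. It
satisfies
$\varphi\Delta(u_1,\dots,u_t)=\Delta(\varphi u_1,\dots,\varphi u_t)$.

Define a polynomial function $\Psi$ on $\CV^t$ from $\psi$ by the same
alternating sum. By \eqref{psi},
$\Psi(\bar u_1,\dots,\bar u_t)=\lambda\Delta(u_1,\dots,u_t)$. Thus $\Psi$
is multi-additive on $Y^t$ by density, and is nonzero there by
\eqref{sep}. Lemma~\ref{scale} gives
\begin{equation}\label{hom}
\Psi(\sigma_g\bar u_1,\dots,\sigma_g\bar u_t)
=\pi(\nu(g))\,\Psi(\bar u_1,\dots,\bar u_t).
\end{equation}
Choose $(\tau_1,\dots,\tau_t)$, maximal in the product order, such that
$\Psi$ is nonzero on $\prod Y_{\tau_i}$. On this product, $\Psi$ depends
on its $i$-th argument only modulo $Y_{\tau_i^+}$.

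\emph{Step 2. Inserting central polynomials.} Let $\tau=(e,e')$ with
$e'\ge1$. If $e=e'$, let $\fc_\tau$ be the $C$-span of the $a\otimes a$
with $a\in\fz_e$. Otherwise let it be the span of the
$a\otimes b+b\otimes a$ with $a\in\fz_e$ and $b\in\fz_{e'}$. In both
cases $\fc_\tau$ is an ideal of $\CP$, closed under substitutions.

Let $\CU'_\tau$ be the set of $u\in\CU_\tau$ for which there are
$c\in\fc_\tau$ and $u^0\in\CU_\tau$ with
\[(\rho u)_{j-1,j}=c_j\,(\rho u^0)_{j-1,j}
\quad\text{at every edge $j$ of type $\tau$}.\]
This set is closed under substitutions. Every pair $(c,u^0)$ occurs: by
\eqref{lead}, one can take for $u$ a linear combination of the elements
$\hat au^0\hat a$, or $\hat au^0\hat b+\hat bu^0\hat a$. Replacing $c$ by
$(1+g)c$, we obtain for each $u\in\CU'_\tau$ and $g\in\fd$ an element
$u^g\in\CU'_\tau$ with
\[(\rho u^g)_{j-1,j}=(1+g_j)(\rho u)_{j-1,j}
\quad\text{at every edge $j$ of type $\tau$}.\]
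For $\tau=(e,0)$ we simply put $\CU'_\tau=\CU_\tau$ and $u^g=u$.

We claim that $\lambda\Delta$ is nonzero on $\prod\CU'_{\tau_i}$. By
density, there are $u_i\in\CU_{\tau_i}$ with
$\Psi(\bar u_1,\dots,\bar u_t)\ne0$. Suppose $\tau_i=(e,e')$ with
$e'\ge1$. Let $\gamma$ be the map $x\mapsto\hat\zeta_ex\hat\zeta_e$ if
$e=e'$, and
$x\mapsto\hat\zeta_ex\hat\zeta_{e'}+\hat\zeta_{e'}x\hat\zeta_e$
otherwise. On elements of $\CV$ vanishing in types $<\tau_i$, it
multiplies the entries of type $\tau_i$ by invertible scalars. So its
Fitting idempotent $\gamma^0\in\End(\CV)$ does not change those entries.
By Lemma~\ref{fit}, $\gamma^0$ preserves $Y_{\tau_i}$, and then
$\gamma^0\bar u_i\equiv\bar u_i$ modulo $Y_{\tau_i^+}$ by
Lemma~\ref{types}(2). Hence $\Psi$ stays nonzero when $\bar u_i$ is
replaced by $\gamma^0\bar u_i$, and therefore, by Lemma~\ref{fit}, when
it is replaced by $\gamma^m\bar u_i$ for some $m\ge1$. Since
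$\gamma^mu_i\in\CU'_{\tau_i}$, treating each $i$ in turn proves the
claim.

\emph{Step 3. Absorption.} For $u_i\in\CU'_{\tau_i}$ and $g\in\fd$ we
claim that
\begin{equation}\label{absid}
\nu(g)\,\Delta(u_1,\dots,u_t)=\Delta(u_1^g,\dots,u_t^g)
\quad\text{in }M/M_0.
\end{equation}
By \eqref{sep}, it is enough to compare the two sides after applying
$\lambda\varphi$. By \eqref{hom}, the left side becomes the value of
$\Psi$ at the elements $\sigma_{\varphi g}\overline{\varphi u_i}$. The
right side becomes its value at the elements $\overline{\varphi u_i^g}$.
Both elements lie in $Y_{\tau_i}$, and they are congruent modulo
$Y_{\tau_i^+}$. If $\tau_i$ is the type of a vertex, this is
Lemma~\ref{types}(3). Otherwise they have the same entries of type
$\tau_i$, by \eqref{edge}, and we use Lemma~\ref{types}(2). This proves
\eqref{absid}.

Now take the $C$-span in $M/M_0$ of the elements
$z_0^N\Delta(u_1,\dots,u_t)$, for $z\in\fz_{e_0}$ and
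$u_i\in\CU'_{\tau_i}$. It lies in the image of $\langle w\rangle$ and is
closed under substitutions. It is an $R$-module, by \eqref{absid} and
because $s_0^Nz_0^N=(sz)_0^N$. It is nonzero by Step 2, as we see by
taking $z=\zeta_{e_0}$ and applying $\lambda$. Its preimage in $M$ is the
required submodule.\qed

\section{Solution of Specht's problem for PI-proper T$_N$-spaces}
\label{sol}

\subsection{Finite generation up to torsion}

We continue to assume that $C$ is a domain. The letters $c,c_1,\dots$ now
denote nonzero elements of $C$.

\begin{prop}\label{deep}
Every stable $L\subseteq\rho(D)$ contains a finitely generated stable
submodule $L'$ such that $c(L\cap\fb^mW)\subseteq L'$ for some $c$ and
$m$.
\end{prop}
\begin{proof}
Call a pair $M_0\subseteq M$ of absorbing submodules \textbf{tame} if
every stable $L\subseteq\rho(D)\cap M$ contains a finitely generated
stable $L'$ with
\[c\bigl(L\cap(\fb^mM+M_0)\bigr)\subseteq L'+M_0\]
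for some $c$ and $m$. We show that all pairs are tame.

First, if $(M_0,M')$ and $(M',M)$ are tame, then so is $(M_0,M)$. Given
$L$, the first pair provides $c_1,m_1,L_1$ for $L\cap M'$. By the
Artin--Rees lemma, $M'\cap(\fb^{m_2}M+M_0)\subseteq\fb^{m_1}M'+M_0$ for
some $m_2$. The second pair provides $c_2$, $m\ge m_2$ and $L_2$ for
$\tilde L=L\cap(\fb^{m_2}M+M_0)$. For $x\in L\cap(\fb^mM+M_0)$ we get
$c_2x\in L_2+(\tilde L\cap M')$, and so $c_1c_2x\in L_1+L_2+M_0$.

Now suppose some pair $(M_0,M)$ is not tame. By Lemma~\ref{finite}, $W$
is a Noetherian $R$-module. So we may take $M_0$ maximal, and then $M$
with the support of $M/M_0$ minimal. No $c\fb^m$ annihilates $M/M_0$, so
some minimal prime $\fp$ of the support satisfies $\fp\cap C=0$ and
$\fp\not\supseteq\fb$. Keeping $M_0$ and the support, choose $M$ so that
$(M/M_0)_\fp$ has least length.

Let $\Omega$ be an algebraic closure of the residue field of $\fp$, and
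take a nonzero $R$-linear map $\lambda\colon M/M_0\to\Omega$. The
submodule
$M'=\{w\in M:\lambda(\varphi w)=0\text{ for all }\varphi\}$ is absorbing,
contains $M_0$, and has smaller length over $M_0$ at $\fp$. So $(M_0,M')$
is tame. If $M'\ne M_0$ then $(M',M)$ is tame too, which is impossible.
Hence \eqref{sep} holds.

Let $L\subseteq\rho(D)\cap M$ be stable. We may assume that there is
$w\in L\setminus M_0$. Theorem~\ref{absorb} gives an absorbing $M''$ with
$M_0\subsetneq M''\subseteq\langle w\rangle+M_0$. The pair $(M'',M)$ is
tame, providing $c,m,L'$ for $L$. Then $c$, $m$ and
$L'+\langle w\rangle$ serve for $(M_0,M)$, a contradiction.
\end{proof}

\begin{defn}
A $\Ops$-module is \textbf{almost Noetherian} if each submodule $L$
contains a finitely generated submodule $L'$ with $cL\subseteq L'$ for
some $c$.
\end{defn}

By the usual argument, this property passes to submodules, quotients and
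extensions.

\begin{prop}\label{almost}
$F/P_\be$ is almost Noetherian for every degree vector $\be$.
\end{prop}
\begin{proof}
Compare degree vectors with entries $\le n$ lexicographically, by the
number of entries equal to $n$, then to $n-1$, and so on. We use
induction, the empty vector being trivial.

Let $L\supseteq P_\be$ be a T$_N$-space. Apply Proposition~\ref{deep} to
$\rho(L\cap D)$, obtaining $c_1$, $m$, and a finitely generated
T$_N$-space $L_1\subseteq L\cap D$ with
$c_1(\rho(L\cap D)\cap\fb^mW)\subseteq\rho(L_1)$. By Lemmas
\ref{corner}(3) and~\ref{bdry}, we can choose $D'$ with
$\rho(D')\subseteq K\fb^mW$. The $C$-torsion of $W/\fb^mW$ is a finite
$R$-module, so it is killed by some $c_2$. By Lemma~\ref{corner}(2),
\[c_1c_2(L\cap D')\subseteq L_1+P_\be.\]
On the other hand, $D'$ is a finite intersection of ideals $P_{\be'}$
with $\be'$ smaller than $\be$, so $F/D'$ is almost Noetherian. Hence
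$c_3L\subseteq L_2+(L\cap D')$ for some $c_3$ and some finitely generated
$L_2\subseteq L$. Thus $c_1c_2c_3L\subseteq L_1+L_2+P_\be$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $C$ be a commutative Noetherian ring, and $H$ a separable Hopf
algebra, finitely generated and projective over $C$. Let $F$ be the free
$H$-algebra on $d$ generators, plain or involutory. For every $N\ge1$,
the PI-proper T$_N$-spaces of $F$ satisfy the ACC. In particular, so do
the PI-proper T-ideals.
\end{thm}
\begin{proof}
The first term of a chain contains the ideal $\Gamma$ generated by the
values on $F$ of a multilinear polynomial having a coefficient 1. We show
that $X=F/\Gamma$ is a Noetherian $\Ops$-module. Substitutions and $N$-th
powers lift from $C/cC$ to $C$. So by Noetherian induction we may assume
that $X/cX$ is Noetherian for all $c\ne0$. If $c_1c_2=0$, then $c_1X$ is
an image of $X/c_2X$, and we are done. So let $C$ be a domain.

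Take $P\subseteq\Gamma$ as in Lemma~\ref{sat}. The maximal ideals of
$\bar K\otimes F$ containing $P$ have bounded codimension. Each therefore
contains an invariant ideal of bounded codimension, and so all of them
contain $Q_n$, for some $n$. By (Q2), $P$ contains a power of $Q_n$.
Being saturated, it contains some $P_{(n,\dots,n)}$. By
Proposition~\ref{almost}, $X$ is almost Noetherian.

Let $L$ be a submodule of $X$, with saturation $\Sigma$. Then
$c_1\Sigma$ lies in a finitely generated submodule of $\Sigma$.
Multiplying its generators by a suitable $c_2$, we find a finitely
generated $L'$ with $c\Sigma\subseteq L'\subseteq L$, where $c=c_1c_2$.
Since $\Sigma\cap cX=c\Sigma$, the module $L/c\Sigma$ embeds in $X/cX$,
and so is finitely generated. Hence $L$ is finitely generated.
\end{proof}

\section{T$_N$-spaces which need not be PI-proper}\label{improper}

\begin{thm}\label{all}
For every commutative Noetherian ring $C$ and all $d,N\ge1$, the
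T$_N$-spaces of $F=C\{x_1,\dots,x_d\}$ satisfy the ACC.
\end{thm}
\begin{proof}
As before, we may assume that $C$ is a domain and that $F/cF$ is
Noetherian for all $c\ne0$. It suffices to prove that $F/L$ is Noetherian
for each nonzero T$_N$-space $L$.

Take $0\ne f\in L$, and a word $x_{j_1}\cdots x_{j_t}$ of greatest length
occurring in $f$. Form the $t$-th difference of $u\mapsto\varphi_uf$,
with $u_i$ sending $x_{j_i}$ to $a_i\in F_+$ and the other generators to
0. This shows that $L$ contains all values $g(a_1,\dots,a_t)$ of a
nonzero multilinear polynomial $g$.

Let $\omega$ be the full linearization of $x^N$, and $E$ the subalgebra
generated by its values on $F$. These values are sums and differences of
$N$-th powers, so $EL\subseteq L$. Since $[E,F]\subseteq E$, Herstein's
identity $a[b,b']=[ab,b']-[a,b']b$ gives $F[E,E]\subseteq E$. Hence $L$
contains the left ideal $I$ generated by the values on $F_+$ of the
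nonzero multilinear polynomial $g'=[\omega(y),\omega(y')]\,g(y'')$, in
three disjoint sets of indeterminates. The span of these values is closed
under commutators with $F$, so $I$ is a two-sided ideal.

By a theorem of Amitsur \cite[Theorem~3.38]{KR}, over the field $K$ the
identity $g'$ implies a power of a standard identity. Let $\Gamma$ be the
ideal generated by the values on $F_+$ of the multilinearization of that
power. Substituting commutators shows that $F/\Gamma$ is PI. Clearing
denominators gives $c\Gamma\subseteq I\subseteq L$ for some $c\ne0$. Now
$cF/c\Gamma\cong F/\Gamma$ is Noetherian by Theorem~\ref{main}, and
$F/cF$ is Noetherian, so $F/L$ is Noetherian.
\end{proof}

\section{Hopf algebras which are not separable}\label{neg}

Here $k$ is a field of characteristic $p$, and we work in the plain
setting. We start from a T-space of the kind found by Shchigolev
\cite{Sh1}. As in the non-affine counterexamples \cite{B1,G}, we make it
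into a T-ideal by placing a factor on each side. A non-semisimple $H$
supplies such factors without any new indeterminates.

\subsection{A chain of T-spaces}

Let $G$ be the $k$-algebra generated by $x$ and $y$, with $w=[x,y]$
central and $w^2=0$. It has the basis $x^iy^j$, $x^iy^jw$. Thus
$Gw\cong k[x,y]$, and $[u,v]=J(u,v)w$, where $J(u,v)$ is the Jacobian of
the images of $u,v$ in $k[x,y]$. Let $S_s$ be the span of the $x^iy^jw$
for which $p^s$ does not divide both $i+1$ and $j+1$. Then
$S_1\subsetneq S_2\subsetneq\cdots$.

\begin{lem}\label{cartier}
If $p^s$ does not divide both $i+1$ and $j+1$, then $u^iv^j[u,v]\in S_s$
for all $u,v\in G$.
\end{lem}
\begin{proof}
By symmetry, assume $p^s\nmid j+1$. Take $u,v$ to be commutative
polynomials with indeterminate coefficients over $\mathbb Z$. Then
\[(j+1)u^iv^jJ(u,v)\,dx\wedge dy=-d(u^iv^{j+1}du).\]
In an exact form, the coefficient of $x^{ap^s-1}y^{bp^s-1}$ is divisible
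by $p^s$. So its coefficient in $u^iv^jJ(u,v)$ is divisible by $p$.
\end{proof}

\begin{rem}\label{sharp}
The preimage of $S_s$ in $k\{x,y\}$ is therefore a T$_{p^s}$-space. So
Theorems \ref{main} and~\ref{all} fail if $N$ is allowed to vary along
the chain.
\end{rem}

\subsection{A chain of T-ideals}

\begin{thm}\label{counter}
Let $H$ be a finite dimensional Hopf algebra over $k$ which is not
semisimple. Then the free $H$-algebra on two generators has an infinite
strictly ascending chain of PI-proper T-ideals.
\end{thm}
\begin{proof}
Let $\mathfrak r$ be the radical of $H$, and $P$ the projective cover of
the trivial module $k$. By Maschke's theorem for Hopf algebras, $P\ne k$.
Put $Y=P/\mathfrak r^2P$ and $Y_0=\mathfrak rY$, so that $Y/Y_0=k$ and
$n=\dim Y_0\ge1$. Choose $\xi\in Y$ mapping to 1, and $h_0\in\mathfrak r$
with $h_0\xi\ne0$. Then $\epsilon(h_0)=0$ and $h_0Y_0=0$. As the antipode
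$\mathsf S$ is bijective, $Y$ is the dual of a module $Y'$, which has the
submodule $Y_0^\perp=k$. Write the actions on $Y$ and $Y'$ as
\[\begin{pmatrix}\pi_0&\alpha\\0&\epsilon\end{pmatrix},\qquad
\begin{pmatrix}\epsilon&\beta\\0&\pi_2\end{pmatrix},\qquad
\text{and put}\qquad
\theta=\begin{pmatrix}\pi_0&\alpha&0\\0&\epsilon&\beta\\0&0&\pi_2
\end{pmatrix}.\]

Consider the block upper triangular matrices over $G$, with blocks of
sizes $n,1,n$, whose first and last diagonal blocks have entries in $k$.
The matrices supported in the corner block, with entries in $k+S_s$, form
an ideal. Let $B_s$ be the quotient. Since the corner terms
$\alpha(h)\beta(h')$ have been factored out, $\theta\colon H\to B_s$ is
an algebra homomorphism. So $B_s$ is an $H$-algebra under
$h\cdot b=\sum\theta(h_{(1)})\,b\,\theta(\mathsf Sh_{(2)})$. It is PI,
because its diagonal blocks are. As $B_{s+1}$ is a quotient of $B_s$, the
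identities of the $B_s$ in two indeterminates form an ascending chain of
PI-proper T-ideals.

Take a polynomial $c(x_1,x_2)$ without constant term, whose values on
$M_n(k)$ are scalars and include 1. If $n=1$ we take $c=x_1$. Otherwise
we substitute into a scalar multiple of $c_n$ suitable polynomials in two
generators of $M_n(k)$; in this case $c$ vanishes on commutative
algebras. Put
\[q=h_0\cdot c(x_1,x_2),\qquad
f_s=q\,x_1^{p^s-1}x_2^{p^s-1}[x_1,x_2]\,q.\]

Evaluate $x_1,x_2$ at matrices with middle entries $u,v\in G$. The value
$b$ of $c$ has diagonal $(a_0,\gamma,a_2)$, with $a_0,a_2\in k$, and
$\gamma$ is congruent to $u$ or to 0 modulo $Gw$. In the upper left part
$\End(Y)\otimes G$, the element $b-a_0$ lies in the $H$-submodule
$\Hom(Y/Y_0,Y)\otimes G\cong Y\otimes G$, and is congruent to
$\xi\otimes(\gamma-a_0)$ modulo $Y_0\otimes G$. So there $h_0\cdot b$
equals $h_0\xi\otimes(\gamma-a_0)$. The same argument applies to $b-a_2$
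in $\Hom(Y',k)\otimes G\cong Y\otimes G$. Hence $q$ has zero diagonal,
and its superdiagonal blocks are $\mathbf v(\gamma-a_0)$ and
$\mathbf v'(\gamma-a_2)$, for a fixed nonzero column $\mathbf v$ and row
$\mathbf v'$ over $k$. The value of $f_s$ thus lies in the corner, and
equals
\[\mathbf v\mathbf v'\,(\gamma-a_0)(\gamma-a_2)\,
u^{p^s-1}v^{p^s-1}[u,v].\]
By Lemma~\ref{cartier}, with $j+1=p^s$, its entries lie in $S_{s+1}$. So
$f_s$ is an identity of $B_{s+1}$. If instead we take $u=x$, $v=y$ and
$a_0=a_2=1$, then $x^{p^s-1}y^{p^s-1}w$ occurs with coefficient
$\mathbf v\mathbf v'\ne0$. So $f_s$ is not an identity of $B_s$.
\end{proof}

For example, in characteristic $p$ the affine Specht problem has a
negative solution for PI-algebras with an automorphism of order $p$,
although it has a positive solution for PI-algebras graded by a group of
order $p$.

\begin{cor}\label{iff}
Let $C$ be a commutative Noetherian ring such that $C/\fm$ has positive
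characteristic for every maximal ideal $\fm$. Let $H$ be a Hopf algebra,
finitely generated and projective over $C$. The following are equivalent:
\begin{enumerate}
\item $H$ is separable;
\item the PI-proper T-ideals of every finitely generated free $H$-algebra
satisfy the ACC;
\item the PI-proper T-ideals of the free $H$-algebra on two generators
satisfy the ACC.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem~\ref{main} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is
trivial. If $H$ is not separable, then some $H/\fm H$ is not separable
\cite[Theorem~II.7.1]{DI}. It is then not semisimple, since a semisimple
Hopf algebra over a field is separable. The chain of
Theorem~\ref{counter} pulls back from $C/\fm$ to $C$, so (3) fails.
\end{proof}

\end{document}
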